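\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\Pp{\mathbb{P}}
\newcommand\Ee{\mathbb{E}}
\newcommand\calA{\mathcal{A}}
\newcommand\calB{\mathcal{B}}
\newcommand\calC{\mathcal{C}}
\newcommand\calD{\mathcal{D}}
\newcommand\calE{\mathcal{E}}
\newcommand\calO{\mathcal{O}}
\newcommand\calP{\mathcal{P}}
\newcommand\calT{\mathcal{T}}
\newcommand\calV{\mathcal{V}}
\newcommand\e{\varepsilon}
\newcommand\one{\mathbf{1}}
\newcommand\dist{\operatorname{dist}}
\newcommand\card{\operatorname{card}}
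\newcommand{\step}[2]{\medskip\noindent\textit{Step}~#1. #2.\newline}

\title[The optimal boundary layer for random parking]{Random parking, stabilization, and the optimal boundary layer in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\xi$ be the random parking measure of balls of diameter $\sigma$ in $\R^d$, and $\xi^{D_R}$ the random parking measure in the dilate $D_R$ of a Lipschitz set. Gloria and Penrose proved that a local function with the averaging property has the same almost sure thermodynamic limit on $\xi^{D_R}$ as on $\xi$, provided it is insensitive to a boundary layer of width $R^\alpha$. We determine how thin this layer may be. The theorem holds for the width
$$
\kappa\,\frac{\log R}{\log\log R}
$$
when $\kappa>(d-1)\sigma$, and it is false when $\kappa<(d-1)\sigma$. We also prove that, in every dimension, the radius of stabilization at saturation has tail $\exp(-(1+o(1))\frac r\sigma\log r)$. This replaces the exponential bound of Schreiber, Penrose and Yukich by the sharp rate.
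\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and informal statement of the results}

In R\'enyi's parking model, balls of diameter $\sigma$ are offered one after another, with centres uniformly distributed in a bounded subset of $\R^d$. A ball is kept if it overlaps none of those kept before, and the process runs until no room is left. Let $\xi^{D_R}$ be the set of centres kept in the dilate $D_R$ of a Lipschitz set $D$. Penrose \cite{Pen} constructed all these sets, together with their limit $\xi$ in $\R^d$, from one Poisson process in space-time, and proved that the density of $\xi^{D_R}$ converges when $D$ is a cube.

With Euclidean optimization and rubber elasticity in view, Gloria and Penrose \cite[Theorem~2.3]{GP} passed from the density to general local functions $S$ of a domain and a point set. They showed that, almost surely,
\begin{equation}\label{eq:limit}
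\lim_{R\to\infty}\frac{S(D_R,\xi^{D_R})}{|D_R|}\,=\,\lim_{R\to\infty}\frac{S(D_R,\xi)}{|D_R|}\,=\,\overline S
\end{equation}
under two assumptions. The first is that the second limit exists for stationary ergodic point sets. The second is that
\begin{equation}\label{eq:insens}
\sup_\zeta|S(D_R,\zeta)-S(D_{R,h(R)},\zeta)|\,=\,o(R^d)
\end{equation}
with $h(R)=R^\alpha$ for some $0<\alpha<1$, where $D_{R,r}$ is $D_R$ without its boundary layer of width $r$.

Their proof shows that $\xi^{D_R}$ and $\xi$ eventually coincide on $D_{R,h(R)}$. It rests on the exponential tail bound of Schreiber, Penrose and Yukich \cite{SPY} for the radius of stabilization, and it works equally well for $h(R)=C\log R$ with $C$ large. To our knowledge this bound is still the best available at saturation for $d\ge2$. It is, for instance, the rate in the functional inequalities of Duerinckx and Gloria \cite{DG}. Factorial decay of correlations is known on the line \cite{BBV} and for parking on $\Z^d$ \cite{Rit}. For saturated packings in higher dimensions, superexponential decay is asserted in the physics literature \cite{TUS}.

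\medskip
Our main result is that \eqref{eq:limit} holds for every Lipschitz set $D$ as soon as \eqref{eq:insens} holds for one function $h$ with
\begin{equation}\label{eq:width}
\liminf_{R\to\infty}\frac{h(R)}{\ell(R)}\,>\,(d-1)\sigma,\qquad\text{where }\ \ell(R):=\frac{\log R}{\log\log R}.
\end{equation}
We show by a counterexample that the constant $(d-1)\sigma$ cannot be lowered. For cubes, \eqref{eq:insens} can be iterated and the constant plays no role: any width of order $\ell(R)$ suffices, whereas for $d\ge2$ insensitivity to all widths $o(\ell(R))$ does not.

The first ingredient is the tail of the radius of stabilization $V$:
\begin{equation}\label{eq:tail}
\Pp[V>r]\,=\,\exp\Big(-\frac r\sigma\log r+O(r\log\log r)\Big).
\end{equation}
On a lattice, or with finite input, such a bound comes from the factor $1/n!$ paid by $n$ arrivals occurring in a prescribed order \cite{Pen,Rit}. At saturation there are infinitely many arrivals per unit volume. We recover the full factorial by showing that the room left at time $t$ is at most of order $1/t$ per unit volume, and that the local saturation time has a polynomially decaying tail.

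The argument of \cite{GP} combined with \eqref{eq:tail} does not reach \eqref{eq:width}: for $\kappa<d\sigma$, the two parking measures on a cube differ at depth $\kappa\ell(R)$ for arbitrarily large $R$ (Remark~\ref{rem:d}). The second ingredient is therefore a comparison principle that does not require them to coincide. We switch on the boundary one block at a time, in a random order, and show that at each stage only $O(R^{d-1})$ blocks can be pivotal, although the moving boundary sweeps a volume of order $R^d$.

Several of the tools are borrowed. Controlling saturation by local events and a percolation argument goes back to \cite{SPY}. Paths of disagreement are used as in \cite{BM}, the three-valued classification of Section~\ref{sec:cross} is of the kind used in perfect simulation \cite{Hub}, and the local modification of Section~\ref{sec:repair} is in the spirit of \cite{AG}.

\medskip
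Section~\ref{sec:main} states the results and derives the main theorem from the comparison principle. Section~\ref{sec:stab} proves \eqref{eq:tail}, Section~\ref{sec:transfer} proves the comparison principle, and Section~\ref{sec:opt} contains the counterexamples.

\medskip
Our notation is as follows:
\begin{itemize}
\item $|A|$ is the Lebesgue measure of $A\subset\R^d$, and $A^{+r}:=\{x:\dist(x,A)\le r\}$;
\item $B_r$ is the closed ball of radius $r$ centred at $0$, $Q_R:=(-R,R)^d$, and $e_1,\dots,e_d$ is the canonical basis;
\item $\calO(\R^d)$ is the class of nonempty bounded Lipschitz sets (locally, the region on one side of a Lipschitz graph);
\item $D_R=D_{R,0}:=RD$, $\delta_R(x):=\dist(x,\R^d\setminus D_R)$, and $D_{R,r}:=\{\delta_R>r\}$ for $r>0$;
\item $c$ and $C$ are positive constants which may change from line to line, and which depend only on $d$ and on the fixed parameters of the statement being proved.
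\end{itemize}

\section{Random parking and thermodynamic limits}\label{sec:main}

\subsection{Random parking}

Let $\calP$ be a Poisson process of unit intensity in $\R^d\times(0,\infty)$. If $(x,t)\in\calP$ we call $x$ an \emph{arrival} and $\tau(x):=t$ its time. Almost surely, positions and times are all distinct. We write $x\to y$, and call $x$ a \emph{parent} of $y$, if $|x-y|<\sigma$ and $\tau(x)<\tau(y)$. Almost surely every arrival has finitely many ancestors \cite[Corollary~3.1]{Pen}, so definitions and proofs may proceed by induction along $\to$.

\begin{defi}
A set $\zeta$ of arrivals \emph{obeys the rule in} $W\subset\R^d$ if every arrival $x\in W$ belongs to $\zeta$ exactly when it has no parent in $\zeta$. For any set $\zeta$ of arrivals, $[\zeta]_W$ is the unique set of arrivals which equals $\zeta$ outside $W$ and obeys the rule in $W$. The random parking measures are $\xi^W:=[\emptyset]_W$ and $\xi:=\xi^{\R^d}$.
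\end{defi}

These are the measures of \cite{GP} with $\sigma=2\rho_0$. The process $\xi$ is stationary and ergodic \cite[Proposition~2.1]{GP}. If $\zeta$ obeys the rule in $W$, distinct points of $\zeta\cap W$ are at least $\sigma$ apart.

\begin{lemma}\label{lem:path}
If $\zeta$ and $\zeta'$ obey the rule in $W$ and differ at $x\in W$, there is a path $x_0\to\dots\to x_n=x$, with $x_0\notin W$ and $x_1,\dots,x_n\in W$, whose points lie alternately in $\zeta\setminus\zeta'$ and in $\zeta'\setminus\zeta$.
\end{lemma}

\begin{proof}
Say $x\in\zeta\setminus\zeta'$. Then $x$ has a parent in $\zeta'$, and this parent is not in $\zeta$. Repeat until the path leaves $W$, which it must since $x$ has finitely many ancestors.
\end{proof}

\subsection{Main results}

Fix $0<\rho_1<\sigma<\rho_2$. As in \cite{GP}, $\calA_{\rho_1,\rho_2}$ is the class of point sets in general position whose points are at least $\rho_1$ apart and which meet every open ball of radius $\rho_2$. For $D\in\calO(\R^d)$, let $\calD(D)$ consist of those sets $D_{R,r}$ which belong to $\calO(\R^d)$. It contains $D_{R,r}$ when $r/R$ is small \cite[Lemma~2.2]{GP}.

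\begin{defi}
Let $S:\calD(D)\times\calA_{\rho_1,\rho_2}\to\R$ be such that $(R,r,\zeta)\mapsto S(D_{R,r},\zeta)$ is Borel. We say that $S$
\begin{itemize}
\item is \emph{local} if $S(A,\zeta)$ depends on $\zeta$ only through $\zeta\cap A$;
\item has the \emph{averaging property} if $S(D_R,\zeta)/|D_R|$ converges almost surely to a finite constant for every stationary ergodic $\zeta$ with values in $\calA_{\rho_1,\rho_2}$;
\item is \emph{$h$-insensitive}, where $h\ge0$ is a Borel function with $h(R)=o(R)$, if \eqref{eq:insens} holds with the supremum taken over $\calA_{\rho_1,\rho_2}$.
\end{itemize}
\end{defi}

For local $S$ and $A\subset D_R$, we define $S(A,\xi^{D_R})$ by extending $\xi^{D_R}$ to a maximal set of arrivals at least $\sigma$ apart. Such a set has no new point in $D_R$, and it belongs to $\calA_{\rho_1,\rho_2}$ because the arrivals are dense and in general position. Events defined below by the existence of some $R$ or $\zeta$ are analytic, hence measurable once the probability space is completed.

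\begin{theorem}\label{th:main}
Let $d\ge1$ and $D\in\calO(\R^d)$. Let $S$ be local and $h$-insensitive for some $h$ satisfying \eqref{eq:width}. Then, almost surely, every limit point in $[-\infty,\infty]$ of $S(D_R,\xi^{D_R})/|D_R|$ as $R\to\infty$ is a limit point of $S(D_R,\xi)/|D_R|$. In particular, if $S$ has the averaging property, then \eqref{eq:limit} holds almost surely for a deterministic $\overline S$.

If $D=Q_1$, condition \eqref{eq:width} may be replaced by $\liminf h/\ell>0$.
\end{theorem}

The choice $h(R)=R^\alpha$ gives \cite[Theorem~2.3]{GP}. Both conditions on $h$ are optimal in the following sense.

\begin{theorem}\label{th:opt}
Let $d\ge2$. In each of the two cases below there is a local function $S$ with the averaging property, satisfying $0\le S(A,\zeta)\le|A|$, such that almost surely
$$
\lim_{R\to\infty}\frac{S(D_R,\xi)}{|D_R|}=0,\qquad\limsup_{R\to\infty}\frac{S(D_R,\xi^{D_R})}{|D_R|}=1.
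$$
\begin{itemize}
\item[(i)] $D=(-1,1)\times(-2,2)^{d-1}$, a number $0<\kappa<(d-1)\sigma$ is given, and $S$ is $h$-insensitive whenever $\limsup h/\ell<\kappa$.
\item[(ii)] $D=Q_1$, and $S$ is $h$-insensitive whenever $h=o(\ell)$.
\end{itemize}
\end{theorem}

\begin{remark}
For cubes, summing over $\lceil\ell(R)\rceil$ unit layers shows that it is enough to assume
$$
\sup_\zeta|S(Q_R,\zeta)-S(Q_{R-1},\zeta)|=o\Big(R^d\,\frac{\log\log R}{\log R}\Big).
$$
The function constructed for (ii) shows that $o$ cannot be replaced by $O$.
\end{remark}

\begin{remark}
For general $D$ we do not decide the borderline case $h\sim(d-1)\sigma\ell$. Subadditivity is assumed neither here nor in \cite[Theorem~2.3]{GP}, and we do not claim that the threshold is optimal within the class of subadditive functions.
\end{remark}

Let $V$ be the infimum of those $r\ge\sigma$ such that every set of arrivals obeying the rule in $B_r$ coincides with $\xi$ on $B_\sigma$. No change of the input outside $B_{V+2\sigma}$ affects the packing in $B_\sigma$. Thus, up to an additive constant and the shape of the window, $V$ is a radius of stabilization in the sense of \cite{SPY} and \cite[Lemma~2.4]{GP}.

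\begin{theorem}\label{th:stab}
For every $d\ge1$, both $\Pp[V>r]$ and $\Pp[\xi^{B_r}\cap B_\sigma\ne\xi\cap B_\sigma]$ equal $\exp(-\frac r\sigma\log r+O(r\log\log r))$ as $r\to\infty$.
\end{theorem}

\begin{remark}
Parking measures in disjoint balls are independent. Hence two functions bounded by $1$, of $\xi\cap B_\sigma$ and of $\xi\cap(x+B_\sigma)$ respectively, have covariance at most $Ce^{-c|x|\log|x|}$ in absolute value. This is a rigorous form of the superexponential decay asserted in \cite{TUS}.
\end{remark}

Dividing lengths by $\sigma$ and multiplying times by $\sigma^d$ preserves the law of $\calP$, and $\ell(R/\sigma)\sim\ell(R)$. \emph{From now on we take $\sigma=1$.} Theorem~\ref{th:main} follows from the next comparison principle, which is proved in Section~\ref{sec:transfer}.

\begin{proposition}\label{prop:transfer}
Let $D\in\calO(\R^d)$ and $\kappa>d-1$. There exist $\gamma,K_0>0$ with the following property. Let $K\ge K_0$ and $H=\kappa\ell(K)$. For $R\in[K,2K]$ let $\calE_R$ be a class of locally finite sets such that whether $\zeta\in\calE_R$ depends only on $\zeta\cap D_{R,H}$, and such that $\{(R,\zeta):\zeta\in\calE_R\}$ is analytic. Then
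$$
\Pp\big[\,\xi^{D_R}\in\calE_R\text{ for some }R\in[K,2K],\ \ \xi\notin\calE_R\text{ for all }R\in[K,2K]\,\big]\le K^{-\gamma}.
$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Choose $\kappa$ with $d-1<\kappa<\liminf h/\ell$. For large $K$ we have $h(R)\ge\kappa\ell(K)$ on $[K,2K]$. Put $s_R(\zeta):=S(D_{R,h(R)},\zeta)/|D_R|$. Given an open interval $U$ with rational or infinite endpoints, let $\calE_R$ consist of the locally finite sets which coincide on $D_{R,h(R)}$ with some $\zeta\in\calA_{\rho_1,\rho_2}$ satisfying $s_R(\zeta)\in U$.

Apply Proposition~\ref{prop:transfer} with $K=2^j$, and the Borel--Cantelli lemma. Almost surely, for every such $U$, if $s_R(\xi^{D_R})\in U$ for arbitrarily large $R$, then $s_R(\xi)\in U$ for arbitrarily large $R$. So every limit point of $s_R(\xi^{D_R})$ is a limit point of $s_R(\xi)$. By \eqref{eq:insens}, replacing $D_{R,h(R)}$ by $D_R$ changes neither set of limit points.

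Now let $D=Q_1$ and $\liminf h/\ell>\kappa_0>0$. Put $R_0:=R$ and $R_{i+1}:=R_i-h(R_i)$. For fixed $j$ we have $R_j\sim R$, and $j$ applications of \eqref{eq:insens} show that $S$ is $\tilde h$-insensitive for $\tilde h(R):=R-R_j$. Since $\liminf\tilde h/\ell\ge j\kappa_0$, the first part applies when $j$ is large.
\end{proof}

\section{Stabilization at saturation}\label{sec:stab}

Tile $\R^d$ by half-open cubes of diameter $1/2$, called \emph{cells} and denoted by $z$. A set of arrivals is \emph{sparse} if it has at most one point in each cell. The sets $\xi^W$ are sparse. So is $[\zeta]_W$ if $\zeta$ is sparse and $W$ is a union of cells.

\subsection{Local saturation}

We first bound the time needed to saturate a cell, whatever happens around it.

\begin{lemma}\label{lem:J}
There are $a\in(0,1]$ and, for each cell $z$, a random variable $J_z$ depending only on $\calP$ over $z^{+1}$, such that:
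\begin{itemize}
\item[(i)] $\Pp[J_z>T]\le CT^{-a}$ for all $T\ge1$;
\item[(ii)] if $\zeta$ is sparse and obeys the rule in $z$, then every point of $z$ is at distance less than $1$ from some $x\in\zeta$ with $\tau(x)\le J_z$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N$ be the number of cells meeting $z^{+1}$. For a finite set or tuple $\chi$ of points, put $f(\chi):=\max_{y\in\overline z}\dist(y,\chi)$, with $f(\emptyset)=\infty$.

\step{1}{Small holes are rare}
We claim that for $1\le k\le N$ and $0<\e\le1$, the set
$$
E:=\{\chi\in(z^{+1})^k:1\le f(\chi)<1+\e\}
$$
has measure at most $C\e$. For a vertex $v$ of $z$, let $E_v$ be the part of $E$ where the maximum is attained in the half-size cube $v+\frac12(\overline z-v)$. These sets cover $E$. Take $v$ as the origin. If $\chi\in E_v$ and $1+\e\le\lambda\le2$, then $f(\lambda\chi)\ge\lambda f(\chi)\ge1+\e$, so $\lambda\chi\notin E_v$. Therefore the sets $(1+\e)^jE_v$ with $1\le(1+\e)^j\le2$ are disjoint. There are at least $c/\e$ of them, each has measure at least $|E_v|$, and all lie in a fixed bounded set. This proves the claim.

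\step{2}{Other holes are hit}
Let $M:=d(N+1)+1$. For $u\ge2$ put $\e:=u^{-N-1}$, and let $F(u)$ be the event that
\begin{itemize}
\item no set $\chi$ of at most $N$ arrivals in $z^{+1}$ with times at most $u$ satisfies $1\le f(\chi)<1+\e$;
\item every point of $\overline z$ is within $\e$ of an arrival in $z$ with time in $(u,u^M]$.
\end{itemize}
By Step~1 the first condition fails with probability at most $Cu^N\e=C/u$. Splitting $z$ into cubes of diameter comparable to and smaller than $\e$ shows that the second fails with probability at most $C\e^{-d}e^{-cu}\le C/u$.

Let $\zeta$ be sparse and obey the rule in $z$, and let $\chi$ consist of its points in $z^{+1}$ with times at most $u$. Suppose that $F(u)$ occurs and that the open unit balls centred on $\chi$ do not cover $z$. Then $f(\chi)\ge1+\e$, so some arrival $x\in z$ with time in $(u,u^M]$ has $\dist(x,\chi)\ge1$. Either $x$ or a parent of $x$ is in $\zeta$. In both cases $\zeta$ has a point in $z^{+1}$ with time in $(u,u^M]$.

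Since $\zeta$ has at most $N$ points in $z^{+1}$, it follows that on $\bigcap_{j=0}^NF(u^{M^j})$ the cell is covered by time $u^{M^N}$. Define $J_z:=u^{M^N}$ for the least integer $u\ge2$ for which this intersection occurs. Then (ii) holds, and (i) holds with $a=M^{-N}$.
\end{proof}

Call an arrival $x\in z$ \emph{viable} if $\tau(x)\le J_z$. By (ii),
\begin{equation}\label{eq:viable}
\text{if $\zeta$ is sparse and obeys the rule in $z$, then any point of $\zeta\cap z$ is viable.}
\end{equation}
A \emph{trail} is a finite sequence of viable arrivals with increasing times and with steps of length less than $2$. A cell is \emph{$L$-bad} if it contains one end of a trail whose ends are at least $L$ apart.

\begin{lemma}\label{lem:bad}
Whether $z$ is $L$-bad depends only on $\calP$ over $z^{+(L+4)}$. For large $L$ this event has probability at most $e^{-cL\log L}$.
\end{lemma}

\begin{proof}
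For the first assertion, follow the trail from its end in $z$ and stop on first reaching distance $L$ from that end.

For the second, remove interior points until nonconsecutive points are at least $2$ apart. Each cell then contains at most two points. Keep the $2k$ points nearest along the trail to the end in $z$, where $k=\lfloor L/4\rfloor$. Their sequence of cells can be chosen in at most $C^k$ ways; fix one. Either the first $k$ points arrive by time $\sqrt k$, or the last $k$ arrive later. The first alternative has probability at most $k^{k/2}/k!$, by counting ordered $k$-tuples. In the second, $J_{z'}>\sqrt k$ for at least $k/2$ prescribed cells $z'$, and at least $ck$ of these variables are independent. The total probability is at most $C^k\big(k^{k/2}/k!+(Ck^{-a/2})^{ck}\big)$.
\end{proof}

\subsection{The crossing estimate}\label{sec:cross}

We now obtain the correct constant in the exponent. Let $Y$ be a finite union of cells. Declare all arrivals outside $Y$ \emph{undecided}. An arrival in $Y$ is \emph{accepted} if all its parents are rejected, \emph{rejected} if one of its parents is accepted, and \emph{undecided} otherwise. By induction, a set obeying the rule in $Y$ contains all accepted arrivals and no rejected one. Hence
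\begin{equation}\label{eq:undec}
\text{two sets obeying the rule in $Y$ differ only at undecided arrivals.}
\end{equation}

An undecided $x\in Y$ has at least one undecided parent. Let $\pi(x)$ be the earliest one. The \emph{origin} $\omega(x)$ of an undecided arrival $x$ is the first term of $x,\pi(x),\pi^2(x),\dots$ that lies outside $Y$. The terms before it form the \emph{lineage} of $x$, which is empty if $x\notin Y$. For $r>1$ let $\calC(Y,r)$ be the event that
\begin{itemize}
\item some undecided $x$ has $|x-\omega(x)|\ge r$, or
\item some undecided $x,y$ with $x\to y$ have $|\omega(x)-\omega(y)|\ge r$.
\end{itemize}
This event depends only on $\calP$ over $Y^{+1}$.

\begin{proposition}\label{prop:cross}
For large $r$, uniformly in $Y$,
$$
\Pp[\calC(Y,r)]\,\le\,|Y|\exp(-r\log r+Cr\log\log r).
$$
\end{proposition}

\begin{proof}
Put $n:=\lfloor r\rfloor-1$, $l:=(\log n)^2$ and $T:=e^l$. The proof has three steps.

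\step{1}{The vacant set}
Let $\calV_t$ be the set of points of $\R^d$ at distance at least $1$ from every $x\in\xi$ with $\tau(x)<t$. It decreases with $t$ and is predictable for the time filtration of $\calP$. An arrival $x$ belongs to $\xi$ exactly when $x\in\calV_{\tau(x)}$. Put $\Lambda_z:=\int_0^\infty|\calV_t\cap z|\,dt$. By monotonicity and Lemma~\ref{lem:J},
\begin{equation}\label{eq:vacant}
|\calV_t\cap z|\le\Lambda_z/t\ \text{ for all }t>0,\qquad\calV_t\cap z=\emptyset\ \text{ for }t>J_z.
\end{equation}

Let $A$ be a union of $j$ cells, and $N_t$ the number of points of $\xi\cap A$ that have arrived by time $t$. This counting process is bounded by $j$ and has intensity $|\calV_t\cap A|$. So $2^{-N_t}\exp(\frac12\int_0^t|\calV_s\cap A|\,ds)$ is a martingale, and
$$
\Ee\exp\Big(\tfrac12\sum_{z\subset A}\Lambda_z\Big)\le2^j.
$$

Call $z$ \emph{exceptional} if $\Lambda_z>l$ or $J_z>T$, and let $j:=\lceil C_1n/\log n\rceil$. The probability that a given family of at most $n$ cells contains $2j$ exceptional ones is at most
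\begin{equation}\label{eq:except}
2^n\big(2^je^{-jl/2}+(Ce^{-al})^{cj}\big)\,\le\,e^{-n\log n},
\end{equation}
provided the constant $C_1$ is large enough.

\step{2}{Structure of lineages}
Let $x\in Y$ be undecided. A parent of $x$ earlier than $\pi(x)$ is neither accepted nor undecided, so it is rejected and does not belong to $\xi$. This has two consequences. Nonconsecutive points of a lineage are at least $1$ apart, so a lineage has at most two points in each cell. Moreover
\begin{equation}\label{eq:wait}
x\in\calV_{\tau(\pi(x))}.
\end{equation}

Call $x$ a \emph{jump} if $\tau(x)>2\max\{1,\tau(\pi(x))\}$. If the cell of $x$ is not exceptional, then $\tau(\pi(x))\le T$ by \eqref{eq:vacant} and \eqref{eq:wait}. Time at least doubles at each jump, so a lineage has at most $1+\log_2T\le2l$ jumps in nonexceptional cells.

Define predictable sets by
$$
U_z(t):=\begin{cases}
z&\text{if }t\le2,\\
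\calV_{t/2}\cap z&\text{if }2<t\le2T\text{ and }|\calV_{t/2}\cap z|\le2l/t,\\
\emptyset&\text{otherwise.}
\end{cases}
$$
Then $|U_z(t)|\le g(t):=\one_{t\le2}+(2l/t)\one_{2<t\le2T}$, and $\int g\le3l^2$. By \eqref{eq:vacant} and \eqref{eq:wait}, a point $x$ of a lineage which is not a jump and lies in a nonexceptional cell $z$ satisfies $x\in U_z(\tau(x))$.

\step{3}{Counting}
Lineages with different origins are disjoint. So on $\calC(Y,r)$ there is one lineage, or there are two disjoint lineages starting less than $1$ apart, with at least $n$ points in all. Keep initial segments with exactly $n$ points in all, and list the cells of these points in order of time. In space the points can be arranged in a sequence with steps less than $1$, and in time they are a shuffle of two monotone sequences. Hence there are at most $|Y|C^n$ possible lists. In each of them a cell occurs at most four times.

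Fix a list, and suppose that it has fewer than $2j$ distinct exceptional cells. By Step~2 it has a sublist $z_1,\dots,z_k$, with $k:=n-8j-\lceil4l\rceil$, for which there are arrivals satisfying
$$
\tau(x_1)<\dots<\tau(x_k),\qquad x_i\in U_{z_i}(\tau(x_i))\ \text{ for all }i.
$$
For a predictable $\phi\ge0$, the compensation formula \cite{Bre} reads $\Ee\sum_{(x,t)\in\calP}\phi(x,t)=\Ee\iint\phi\,dx\,dt$. Apply it to $x_k,x_{k-1},\dots,x_1$ in turn, each time bounding $|U_{z_i}|$ by $g$. For a given sublist, the expected number of such $k$-tuples is then at most
$$
\int_{t_1<\dots<t_k}g(t_1)\cdots g(t_k)\,dt_1\cdots dt_k\le\frac{(3l^2)^k}{k!}.
$$
There are at most $2^n$ sublists. With \eqref{eq:except} we obtain
$$
\Pp[\calC(Y,r)]\le|Y|C^n\big(e^{-n\log n}+(3l^2)^n/k!\big).
$$
Since $k\ge n-Cn/\log n$, we have $\log k!\ge n\log n-Cn$, and the result follows.
\end{proof}

\subsection{The tail of the radius of stabilization}\label{sec:tube}

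The lower bound comes from isolated chains of arrivals. For $y\in\R^d$ and large $r$, put
$$
\e:=1/\log r,\qquad n:=\lceil r/(1-\e)\rceil,\qquad y_i:=y-(ir/n)e_1\quad(0\le i\le n).
$$
Let $\calT(y,r)$ be the event that the tube $[y_0,y_n]^{+2}$ receives exactly $n+1$ arrivals $x_0,\dots,x_n$ by time $1$, in this order, and that $|x_i-y_i|<\e/2$ for all $i$. The tube has volume $O(r)$, so
\begin{equation}\label{eq:tube}
\Pp[\calT(y,r)]=e^{-O(r)}\frac{|B_{\e/2}|^{n+1}}{(n+1)!}=\exp(-r\log r+O(r\log\log r)).
\end{equation}
On this event $x_0$ has no parent, and the only parent of $x_i$ is $x_{i-1}$ for $i\ge1$. Thus, if $W$ contains $x_1,\dots,x_n$, then
\begin{equation}\label{eq:parity}
\text{$\xi^W$ contains exactly the $x_i$ with $i$ even if $x_0\in W$, and with $i$ odd if $x_0\notin W$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:stab}]
Let $Y$ be the union of the cells contained in $B_r$. If $V>r$, then by \eqref{eq:undec} some arrival in $B_1$ is undecided, so $\calC(Y,r-2)$ occurs. Proposition~\ref{prop:cross} gives the upper bound for $\Pp[V>r]$.

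On $\calT((r+\frac14)e_1,r+\frac14)$ we have $x_0\notin B_r$ and $x_1,\dots,x_n\in B_r$. By \eqref{eq:parity}, $\xi^{B_r}$ and $\xi$ differ at $x_n\in B_1$, so \eqref{eq:tube} gives the lower bound for the second probability. Any difference between $\xi^{B_r}$ and $\xi$ on $B_1$ implies $V\ge r$, which gives the two remaining bounds.
\end{proof}

\section{Comparison of random parking in bounded sets and in $\R^d$}\label{sec:transfer}

\subsection{A local modification}\label{sec:repair}

The next lemma shows that a violation of the rule in a bounded region can be removed at a small cost in probability, without changing the packing further away.

Fix $C_0\ge1$. Let $b$ be large, let $Z$ be a nonempty union of cells of diameter at most $C_0b$, and put
$$
T:=\exp(b^{1/4}),\qquad m:=\lfloor b^{1/2}\rfloor.
$$
An \emph{acceleration} of $\calP$ is obtained by choosing a set $X$ of at most $m$ arrivals in $Z^{+b}$ with times at most $T$, and dividing their times by $T^2$. It is denoted by $\calP^X$. Positions are unchanged, and every arrival still has finitely many ancestors.

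\begin{lemma}\label{lem:repair}
For large $b$ the following hold.
\begin{itemize}
\item[(i)] With probability at least $1-\exp(-cb^{5/4})$, $\calP$ has the following \emph{repair property}. For every union of cells $W$ and every sparse $\zeta$ obeying the rule in $W\setminus Z$, there are an acceleration $\calP^X$ and a sparse $\zeta'$ which obeys the rule of $\calP^X$ in $W$ and equals $\zeta$ outside $Z^{+b}$.
\item[(ii)] For every measurable set $F$ of inputs,
$$
\Pp[\text{some acceleration of $\calP$ is in $F$}]\le e^b\,\Pp[\calP\in F]+\exp(-cb^{5/4}).
$$
\end{itemize}
\end{lemma}

\begin{proof}
We first find a good shell around $Z$, then make the repair in that shell, and finally estimate its cost.

\step{1}{A good shell}
Put $L:=b^{1/(4d)}$. Consider the shells
$$
\Sigma_j:=\{x:j\le\dist(x,Z)<j+2\},\qquad j\in10\N\cap[b/2,b-4].
$$
Their number is between $cb$ and $b$. Call $\Sigma_j$ \emph{good} if
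\begin{itemize}
\item[(a)] it meets at most $m$ cells that are $L$-bad;
\item[(b)] $J_z\le T$ for all cells meeting it, and all arrivals in $\Sigma_j^{+1}$ have times larger than $1/T$.
\end{itemize}

If (a) fails for at least half the shells, then at least $cb^{3/2}$ of the at most $Cb^d$ cells meeting $Z^{+b}$ are $L$-bad. Among them we can select $k=\lceil cb^{3/2}L^{-d}\rceil\ge cb^{5/4}$ that are more than $2L+8$ apart. By Lemma~\ref{lem:bad} this has probability at most $(Cb^de^{-L})^k\le e^{-k}$.

Condition (b) fails with probability at most $Cb^dT^{-a}\le T^{-a/2}$, independently for different shells. So it fails for at least half of them with probability at most $2^bT^{-cb}$. Hence a good shell exists with probability at least $1-\exp(-cb^{5/4})$.

\step{2}{Proof of (i)}
Let $\Sigma_j$ be good, and let $W$ and $\zeta$ be given. Let $X$ consist of the points of $\zeta\cap W\cap\Sigma_j$ that lie in $L$-bad cells. By (a), (b) and \eqref{eq:viable}, $\calP^X$ is an acceleration.

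The set $\zeta$ obeys the rule of $\calP^X$ in $W\setminus Z$. Indeed, arrivals outside $\zeta$ lose no parent. A new parent of a point of $\zeta\cap(W\setminus Z)$ would belong to $X$, which is impossible because the points of $\zeta\cap(W\setminus Z)$ are at least $1$ apart. By the same separation and (b), the points of $X$ have no parents in $\calP^X$.

Let $\zeta':=[\zeta]_W$, computed for $\calP^X$. Then $X\subset\zeta\cap\zeta'$. Suppose that $\zeta$ and $\zeta'$ differ outside $Z^{+b}$. They agree outside $W$, so Lemma~\ref{lem:path} gives a path of disagreement $x_0\to\dots\to x_n$ for $\calP^X$ with
$$
x_0\in Z,\qquad x_1,\dots,x_n\in W\setminus Z,\qquad x_n\notin Z^{+b}.
$$
This path avoids $X$, so its times are those of $\calP$. By alternation and \eqref{eq:viable}, the points of $\zeta$ among $x_1,\dots,x_n$ form a trail for $\calP$. This trail starts at distance less than $2$ from $Z$ and ends at distance more than $b-1$. Its first point at distance at least $j$ lies in $\Sigma_j$, and lies in an $L$-bad cell because $j-2\ge L$. That point therefore belongs to $X$, a contradiction.

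\step{3}{Proof of (ii)}
Let $N$ be the number of points of $\calP$ in $Z^{+b}\times(0,1/T]$. Use the multivariate Mecke formula \cite[Theorem~4.4]{LP}, a change of the time variables, and the Mecke formula again. For $k\le m$ this gives
\begin{align*}
\Ee\sum_{\card X=k}\one_F(\calP^X)
&=\frac{T^{2k}}{k!}\int_{(Z^{+b}\times(0,1/T])^k}\Pp\big[\calP\cup\{p_1,\dots,p_k\}\in F\big]\,dp_1\cdots dp_k\\
&=T^{2k}\,\Ee\Big[\binom Nk\one_F(\calP)\Big].
\end{align*}
Summing over $k$, we see that the probability in (ii) is at most
$$
T^{2m}\,\Ee[2^N\one_F(\calP)]\le T^{2m}2^b\,\Pp[\calP\in F]+T^{2m}\,\Ee[2^N\one_{N>b}].
$$
Here $T^{2m}\le\exp(2b^{3/4})$. The variable $N$ is Poisson with mean at most $\frac12T^{-1/2}$, so the last expectation is at most $2T^{-b/2}$. This proves (ii).
\end{proof}

\subsection{Switching on the boundary}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Choose $\eta\in(0,1/10)$ with $\kappa':=(1-6\eta)\kappa>d-1$, and put
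$$
b:=\eta H,\qquad r:=H-6b,\qquad w:=C_2H.
$$
Note that $H\log H\sim\kappa\log K$. By Lemma~\ref{lem:bad} we may choose $C_2\ge1$ so that, for large $K$, a cell is $w$-bad with probability at most $K^{-3d}$. We also have
\begin{equation}\label{eq:scales}
e^{-r\log r+Cr\log\log r}=K^{-\kappa'+o(1)},\qquad e^b=K^{o(1)},\qquad\exp(-cb^{5/4})\le K^{-3d}.
\end{equation}
All estimates below are uniform in the family $(\calE_R)$. There are five steps.

\step{1}{Interpolation}
Tile $\R^d$ by congruent cubes made of cells, with diameter in $[b/2,b]$, called \emph{blocks}. Let $O_R$ be the union of the blocks within distance $w$ of $D_R$. Let $\calB$ be the set of blocks contained in some $O_R$ with $R\in[K,2K]$. Its cardinality $M$ is at most $CK^d$.

A block is \emph{$R$-shallow} if $\delta_R\le b$ at one of its points, in which case $\delta_R\le2b$ on the whole block. For $I\subset\calB$, let $W(I,R)$ be $O_R$ with the $R$-shallow blocks of $I$ removed, and define the random set
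$$
G(I):=\{R\in[K,2K]:\text{some sparse $\zeta\in\calE_R$ obeys the rule in $W(I,R)$}\}.
$$
We may always replace $\zeta$ by $\zeta\cap O_R^{+1}$ here. Hence
\begin{equation}\label{eq:Glocal}
\text{whether $R\in G(I)$ depends only on $\calP$ over $O_R^{+1}$.}
\end{equation}

If $\xi^{D_R}\in\calE_R$ then $R\in G(\calB)$, because $W(\calB,R)\subset D_R$. If $R\in G(\emptyset)$ and $\xi\notin\calE_R$, then a sparse set obeying the rule in $O_R$ differs from $\xi$ in $D_{R,H}$. By Lemma~\ref{lem:path} and \eqref{eq:viable}, some cell meeting $D_R$ is then $w$-bad. So the probability to be estimated is at most
\begin{equation}\label{eq:reduce}
\Pp[G(\emptyset)=\emptyset,\ G(\calB)\ne\emptyset]+CK^{-2d}.
\end{equation}

\step{2}{There are few pivotal blocks}
Let $\Gamma(I)$ be the set of blocks which are within distance $5w$ of $D_R$ for \emph{every} $R\in G(I)$, and are $R$-shallow for \emph{some} $R\in G(I)$. We claim the deterministic bound
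\begin{equation}\label{eq:Gamma}
\card\Gamma(I)\le CK^{d-1}.
\end{equation}

Since $D$ is Lipschitz, there are $\theta>0$ and a finite set of unit vectors with the following property. For all $R\ge K$ and $y\in\partial D_R$, one of these vectors $v$ satisfies
$$
\dist(y+sv,D_R)\ge\theta s\qquad\text{for }0\le s\le\theta K.
$$
Let $\beta\in\Gamma(I)$ be $R$-shallow, with $R\in G(I)$. Some $y\in\partial D_R$ is within $6w$ of all points of $\beta$. Assign the corresponding vector $v$ to $\beta$. For $13w/\theta\le s\le\theta K$, the translate $\beta+sv$ is at distance at least $7w$ from $D_R$, so it meets no block of $\Gamma(I)$.

Let $A_v$ be the union of the blocks to which $v$ is assigned. The sets $A_v+(13jw/\theta)v$, for integers $0\le j\le\theta^2K/(13w)$, are then disjoint, and they lie in $B_{CK}$. So $|A_v|\le CwK^{d-1}$. A block has volume at least $cw$, and \eqref{eq:Gamma} follows.

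\medskip
In Steps~3 and~4 we fix $I\subset\calB$ and $\beta\in\calB\setminus I$, and prove that
\begin{equation}\label{eq:key}
\Pp[G(I)=\emptyset,\ G(I\cup\{\beta\})\ne\emptyset]\le K^{-\kappa'+o(1)}\,\Pp[\beta\in\Gamma(I)]+CK^{-2d}.
\end{equation}
Suppose that the event on the left occurs. Discarding a probability of at most $CK^{-2d}$, we may suppose that no cell meeting $\beta^{+1}$ is $w$-bad.

\step{3}{A crossing occurs near $\beta$}
Take $R\in G(I\cup\{\beta\})$ and a corresponding $\zeta\in\calE_R$, and write $W:=W(I,R)$. Since $R\notin G(I)$, the block $\beta$ is $R$-shallow and contained in $W$, and $\zeta$ obeys the rule in $W\setminus\beta$. Also $[\zeta]_W\notin\calE_R$, so $\zeta$ and $[\zeta]_W$ differ in $D_{R,H}$. They agree outside $W$. Lemma~\ref{lem:path} therefore gives a path of disagreement $x_0\to\dots\to x_n$ with
$$
x_0\in\beta,\qquad x_1,\dots,x_n\in W\setminus\beta,\qquad x_n\in D_{R,H}.
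$$
By \eqref{eq:viable}, $x_1,\dots,x_n$ is a trail, so the path stays in $\beta^{+(w+1)}$.

Let $Y$ be the union of the blocks within distance $3w$ of $\beta$ on the whole of which $2b<\delta_R<H-2b$. Then $Y\subset W\setminus\beta$, so all the $x_i$ are undecided for $Y$, by \eqref{eq:undec}. We claim that $\calC(Y,r)$ occurs.

This is clear if $|x_i-\omega(x_i)|\ge r$ for some $i$. Otherwise each $\omega(x_i)$ lies in $\beta^{+3w}\setminus Y$, and hence
$$
\delta_R(\omega(x_i))\le3b\qquad\text{or}\qquad\delta_R(\omega(x_i))\ge H-3b.
$$
The first alternative holds for $\omega(x_0)=x_0$, and the second for $\omega(x_n)=x_n$. So $|\omega(x_i)-\omega(x_{i+1})|\ge H-6b=r$ for some $i$, which proves the claim.

The set $Y$ depends on $R$. However, $w/b$ is a constant, so $Y$ belongs to a deterministic family of at most $C$ sets, namely the unions of blocks within distance $3w$ of $\beta$.

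\step{4}{Removing the crossing}
For each $Y$ in this family, let $\widetilde\calP_Y$ be obtained from $\calP$ by independently resampling the input over $Y^{+1}$. It has the law of $\calP$, and it is independent of the event $\calC(Y,r)$ for $\calP$. Let $Z$ be the union of the cells meeting $(Y\cup\beta)^{+2}$. Its diameter is at most a constant times $b$. By Lemma~\ref{lem:repair}(i) and \eqref{eq:scales}, after discarding a probability of at most $CK^{-3d}$ we may suppose that each $\widetilde\calP_Y$ has the repair property for the corresponding $Z$.

Return to the $R$, $\zeta$, $W$ and $Y$ of Step~3. The set $\zeta\setminus Y^{+1}$ is a sparse set of arrivals of $\widetilde\calP_Y$, and it obeys the rule of $\widetilde\calP_Y$ in $W\setminus Z$. So there are an acceleration $\calP'$ of $\widetilde\calP_Y$ and a sparse $\zeta'$ which obeys the rule of $\calP'$ in $W$ and equals $\zeta$ outside $Z^{+b}$. Write $G'$ and $\Gamma'$ for the sets $G(I)$ and $\Gamma(I)$ computed from $\calP'$. We check that $\beta\in\Gamma'$.
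\begin{itemize}
\item On $Z^{+b}$ we have $\delta_R\le H-b+3<H$. So $\zeta'=\zeta$ on $D_{R,H}$, and $\zeta'\in\calE_R$. Thus $R\in G'$, and we know that $\beta$ is $R$-shallow.
\item Let $R'\in G'$. Since $R'\notin G(I)$, the inputs $\calP$ and $\calP'$ differ over $O_{R'}^{+1}$, by \eqref{eq:Glocal}. They differ only over $Z^{+b}$. Hence
$$
\dist(\beta,D_{R'})\le(3w+2b+3)+(w+b+1)\le5w.
$$
\end{itemize}

We have shown that, for some $Y$, the event $\calC(Y,r)$ occurs for $\calP$ and some acceleration of $\widetilde\calP_Y$ satisfies $\beta\in\Gamma(I)$. For fixed $Y$ these two events are independent. By Lemma~\ref{lem:repair}(ii), the total probability is at most
$$
\sum_Y\Pp[\calC(Y,r)]\,\big(e^b\,\Pp[\beta\in\Gamma(I)]+K^{-3d}\big).
$$
Since $|Y|\le Cw^d$, Proposition~\ref{prop:cross} and \eqref{eq:scales} give \eqref{eq:key}.

\step{5}{Conclusion}
Let $\beta_1,\dots,\beta_M$ be a uniformly random ordering of $\calB$, independent of $\calP$, and put $I_j:=\{\beta_1,\dots,\beta_j\}$. Given $\calP$ and $I_{j-1}$, the block $\beta_j$ is uniform among $M-j+1$ blocks. So \eqref{eq:Gamma} yields
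$$
\Pp[\beta_j\in\Gamma(I_{j-1})]\le\frac{CK^{d-1}}{M-j+1}.
$$
On the event in \eqref{eq:reduce} there is an index $j$ with $G(I_{j-1})=\emptyset$ and $G(I_j)\ne\emptyset$. Apply \eqref{eq:key} conditionally on the ordering, and sum over $j$. The quantity \eqref{eq:reduce} is then at most
$$
K^{-\kappa'+o(1)}\sum_{j=1}^M\frac{CK^{d-1}}{M-j+1}+CK^{-d}\,\le\,K^{d-1-\kappa'+o(1)}+CK^{-d}.
$$
Since $\kappa'>d-1$, this proves the proposition.
\end{proof}

\section{Optimality of the boundary layer}\label{sec:opt}

Below the threshold, the packing deep inside $D_R$ takes many different values as $R$ runs through an interval of length one, whereas $\xi$ does not depend on $R$. An event that is unlikely for every stationary process can then be made likely for one of these values.

\begin{proof}[Proof of Theorem~\ref{th:opt}]
Let $D$ be either of the two boxes, and take $\kappa=1/2$ in case (ii). In both cases $0<\kappa<d-1$. For large $K$ put $H:=\kappa\ell(K)$.

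\step{1}{Many different packings}
Consider the events $\calT(y,H+1)$ of Section~\ref{sec:tube}, with $y=(K+\frac14,y')$ and $y'\in5\Z^{d-1}\cap[-K/2,K/2]^{d-1}$. They are independent, there are at least $cK^{d-1}$ of them, and by \eqref{eq:tube} each has probability $K^{-\kappa+o(1)}$. So the number that occur tends to infinity in probability as $K\to\infty$.

For each one that occurs, $x_1,\dots,x_n\in D_K$ and $x_n\in D_{K,H}$. Moreover $x_0\in D_R$ exactly when $R$ exceeds the threshold $x_0\cdot e_1\in(K,K+1)$. These thresholds are almost surely distinct. By \eqref{eq:parity}, if $N$ of the events occur, then there are $N$ sets $\zeta_1,\dots,\zeta_N$ among the $\xi^{D_R}$, $R\in[K,K+1]$, any two of which differ at the last point of one of the tubes.

\step{2}{A rare event met by one of them}
Fix an integer $k\ge2$. Choose $N$ with $(1-\frac1{2k^2+1})^N\le k^{-2}$. Then choose $K\ge10k^2$ so large that $H\le K/10$ and that $\zeta_1,\dots,\zeta_N$ exist with probability at least $1-k^{-2}$. Put
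$$
U:=\{x\in D_{K,H}:|x\cdot e_2|<3K/4\},\qquad\Phi(\zeta):=\sum_{x\in\zeta\cap U}x\cdot e_2.
$$
For integers $|j|\le k^2$, the set $U-je_2$ is contained in $D_{K,H}$ and contains the last points of all the tubes.

Almost surely, the numbers
$$
\Phi(\zeta_i+je_2)=\sum_{x\in\zeta_i\cap(U-je_2)}(x\cdot e_2+j),\qquad1\le i\le N,\quad|j|\le k^2,
$$
are distinct. Indeed, distinct finite sets of arrivals almost surely have sums that are distinct modulo $1$. If two of the sets of summation coincide, then they have the same index $i$, and since they are nonempty, different values of $j$ give different sums. Choose $\lambda$ so large that, with probability at least $1-2k^{-2}$, the $\zeta_i$ exist and the integers $\lfloor\lambda\Phi(\zeta_i+je_2)\rfloor$ are distinct.

For a function $g:\Z\to[0,1]$ put $\varphi(\zeta):=g(\lfloor\lambda\Phi(\zeta)\rfloor)$ and
$$
\calE_k:=\{\zeta:\varphi(\zeta)<\varphi(\zeta+je_2)\text{ for all integers }0<|j|\le k^2\}.
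$$
Whether $\zeta\in\calE_k$ depends only on $\zeta\cap D_{K,H}$. Let the values of $g$ be independent and uniform, and independent of $\calP$. Given $\calP$, on the event above, the events $\{\zeta_i\in\calE_k\}$ are independent and each has probability $1/(2k^2+1)$. By Fubini's theorem we can fix a deterministic $g$ such that
\begin{equation}\label{eq:hit}
\Pp\big[\xi^{D_R}\in\calE_k\text{ for some }R\in[K,K+1]\big]\ge1-3k^{-2}.
\end{equation}
On the other hand, for any $\zeta$, at most one of the sets $\zeta+je_2$ with $1\le j\le k^2$ belongs to $\calE_k$. Hence
\begin{equation}\label{eq:miss}
\Pp[\zeta\in\calE_k]\le k^{-2}\qquad\text{for every stationary point process }\zeta.
\end{equation}
Carry out this construction for each $k\ge2$, with parameters $K_k$ and $H_k$ such that $K_{k+1}\ge4K_k$.

\step{3}{Definition of $S$}
In case (i), the box $D_{R,r}$ has half-sides $R-r$ and $2R-r$, so it determines $(R,r)$. Put
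$$
S(D_{R,r},\zeta):=\begin{cases}|D_{R,r}|\,\one_{\calE_k}(\zeta)&\text{if $R\in[K_k,K_k+1]$ and $r\le H_k$ for some $k$},\\0&\text{otherwise.}\end{cases}
$$
This function is local, because in the first case $D_{R,r}\supset D_{K_k,H_k}$. If $\limsup h/\ell<\kappa$, then $h\le H_k$ on $[K_k,K_k+1]$ for large $k$. The left side of \eqref{eq:insens} is then at most $|D_R\setminus D_{R,h(R)}|=o(R^d)$.

In case (ii), put
$$
\psi_k(R):=\max\Big\{0,1-\frac{\dist(R,[K_k,K_k+1])}{H_k}\Big\},\qquad S(Q_R,\zeta):=|Q_R|\sum_k\psi_k(R)\one_{\calE_k}(\zeta).
$$
The $\psi_k$ have disjoint supports. If $\psi_k(R)>0$ then $Q_R\supset Q_{K_k-H_k}$, so $S$ is local. For large $R$, at most one $k$ contributes at $R$ or at $R-h(R)$, and for that $k$ we have $H_k\sim\ell(R)/2$. So the left side of \eqref{eq:insens} is at most $CR^dh(R)/\ell(R)$, and $S$ is $h$-insensitive for every $h=o(\ell)$.

In both cases, \eqref{eq:miss} and the Borel--Cantelli lemma show that every stationary $\zeta$ almost surely satisfies $S(D_R,\zeta)=0$ for all large $R$. So $S$ has the averaging property, with limit $0$. By \eqref{eq:hit} and the same lemma, almost surely $S(D_R,\xi^{D_R})=|D_R|$ for arbitrarily large $R$.
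\end{proof}

\begin{remark}\label{rem:d}
Let $D=Q_1$ and $0<\kappa<d$, and consider the tubes of Step~1 for $K=j\log j$, with $j$ a large integer. They are all disjoint, and the probabilities of the corresponding events sum to $\sum_jj^{d-1-\kappa+o(1)}=\infty$. By the second Borel--Cantelli lemma and \eqref{eq:parity}, almost surely $\xi^{D_R}$ and $\xi$ differ on $D_{R,\kappa\ell(R)}$ for arbitrarily large $R$. Thus, for $d-1<\kappa<d$, Theorem~\ref{th:main} holds although the eventual coincidence used in \cite[Lemma~2.5]{GP} fails.
\end{remark}

\end{document}
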